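\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide,enumitem}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\rmi}{\mathrm i}
\newcommand{\rme}{\mathrm e}
\newcommand{\dL}{\,\mathrm{dL}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cont}{\mathcal C}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cum}{Cum}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\title{A short proof of the consistency of the Whittle estimator\\
for discrete time trawl processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Doukhan, Roueff and Rynkiewicz studied a Whittle estimator for ergodic time
series whose spectral density is a fractional term plus a continuous function, a
form that arises for discrete time trawl processes. We give a one page proof of
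their strong consistency theorem. It rests on the fact that the periodogram
cannot accumulate mass at frequency zero, so that the irregularity of the model
at that frequency may be ignored. Under long memory, and for the memory
parameter in all cases, the hypotheses are unchanged. When the memory parameter
vanishes, the original statement about the other two parameters can fail, and we
prove it in exactly the cases where it is true. We also obtain the covariance
bounds of these authors for trawl processes from H\"older's inequality, without
weak dependence coefficients.
\end{abstract}

\medskip
\noindent{\it Keywords:} Whittle estimator; long memory; ergodicity; trawl processes

\noindent{\it MSC:} 62M10; 62M15; 62F12

\section{Introduction}

Discrete time trawl processes, introduced in \cite{DJLS} as counterparts of the
continuous time models of \cite{BLSV}, are the time series
\begin{equation}\label{eq:trawl}
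X_k=\sum_{j\ge0}\gamma_{k-j}(a_j)\;,\qquad k\in\Z\;,
\end{equation}
built from the following data.
\begin{enumerate}[label=(A-\arabic*),series=hyp]
\item\label{A1} The $\gamma_k$, $k\in\Z$, are independent copies of a \emph{seed
process} $(\gamma(u))_{u\in\R}$, the real sequence $(a_j)$ tends to zero, and
$\sum_{j\ge0}(|\E\,\gamma(a_j)|+\var\gamma(a_j))<\infty$.
\end{enumerate}
The series then converges in $L^2$. Being a fixed measurable function of a
shifted i.i.d.\ sequence, $X$ has the next property.
\begin{enumerate}[resume*=hyp]
\item\label{A2} The real process $(X_k)_{k\in\Z}$ is stationary and ergodic, with
finite variance.
\end{enumerate}

Let $\cont$ be the space of real continuous $2\pi$-periodic functions with the
uniform norm, and let $\mathrm L$ be the uniform probability on $[-\pi,\pi]$. For
$\theta=(d,h)\in[0,1/2]\times\cont$, put
$$
f_d(\lambda)=\frac1{2\pi}\,|1-\rme^{-\rmi\lambda}|^{-2d}\;,\qquad g_\theta=f_d+h\;,
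$$
where $f_0\equiv1/(2\pi)$, and $f_d(0)=+\infty$ if $d>0$. Doukhan, Roueff and
Rynkiewicz \cite{DRR} show that many trawl processes have a spectral density
\begin{equation}\label{eq:model}
f=c^*g_{\theta^*}\;,\qquad c^*>0\;,\quad \theta^*=(d^*,h^*)\in[0,1/2)\times\cont\;,
\end{equation}
with the convention
$\cov(X_0,X_k)=2\pi\int f(\lambda)\rme^{\rmi k\lambda}\dL$. They estimate
$\theta^*$ by minimizing the Whittle contrast
$$
\Lambda_n(\theta)=\ln c_n(\theta)+\int\ln g_\theta\dL\;,\qquad
c_n(\theta)=\int\frac{I_n}{g_\theta}\dL\;,
$$
where
$I_n(\lambda)=(2\pi n)^{-1}|\sum_{k=1}^n(X_k-\bar X_n)\rme^{-\rmi k\lambda}|^2$
is the periodogram and $\bar X_n$ the sample mean. Their main result,
\cite[Theorem~2]{DRR}, asserts that this estimator is strongly consistent, with
\ref{A2} as the only assumption on the dependence of $X$. Our purpose is to give
a simpler proof.

The classical route to such a result is due to Hannan \cite{Hannan}; see
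\cite{FT} and \cite[Theorem~8.2.1]{GKS} for long memory. It uses the joint
continuity of $1/g_\theta(\lambda)$ in $(\theta,\lambda)$, which fails here at
$d=\lambda=0$: indeed $1/f_d(0)$ equals $0$ for $d>0$ and $2\pi$ for $d=0$. The
value $d=0$ is allowed in \cite{HR,MNP}, but for linear models with martingale
difference innovations. In \cite{DRR} the obstacle is overcome by truncating
$g_\theta$, bracketing $f_d$ between two envelopes and covering the parameter set
by finitely many brackets, with the help of four lemmas (Lemmas~9--12 there).

We use none of these devices. The discontinuity is confined to one frequency,
$1/g_\theta$ is uniformly bounded, and the measures $I_n\dL$ converge weakly to a
measure without atoms. Hence the contrast converges along every convergent
sequence of parameters, and it is enough to examine one limit point of the
estimator. The tools are classical. The convergence of the periodogram and the
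use of Jensen's inequality are as in \cite{Hannan} and \cite{DRR}, and the
argument by subsequences as in \cite[Section~10.8]{BD}. The passage to the limit
is an instance of the extended continuous mapping theorem
\cite[Theorem~5.5]{Bil}, which we check by hand. The only probabilistic result
that the consistency proof takes for granted is Birkhoff's ergodic theorem.

One correction is needed. If $d^*=0$, two different parameters may give
proportional densities, and then the conclusion of \cite[Theorem~2]{DRR} about
$c^*$ and $h^*$ can be false. We prove that conclusion under a condition which is
automatic for $d^*>0$, and we show that this condition is necessary. Every true
case of the original statement is therefore covered. All references to \cite{DRR}
are to the arXiv version of January 2020.

The other theorem of \cite{DRR} verifies the following condition for trawl
processes. It is not needed for the Whittle estimator, but it too has a short
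proof, which we include.
\begin{enumerate}[resume*=hyp]
\item\label{A3} For some $C>0$ and $s_0\in(0,1)$, and all integers
$t_1\le t_2\le t_3\le t_4$,
$$
\Big|\cov\Big(\prod_{i\le\ell}X_{t_i},\prod_{\ell<i\le m}X_{t_i}\Big)\Big|
\le C\,(1+t_{\ell+1}-t_\ell)^{-s_0}\;,\qquad(\ell,m)\in\{(1,2),(2,4),(3,4)\}\;.
$$
\end{enumerate}

Section~\ref{sec:main} states the results, and Section~\ref{sec:examples} gives
examples, among them a counterexample with $d^*=0$. Section~\ref{sec:proofs}
contains the proofs. That of the main theorem, in Section~\ref{sec:proof-cons},
is independent of the others. Section~\ref{sec:conclusion} concludes.

\section{Main results}\label{sec:main}

\subsection{Results on trawl processes}

Write $\xi_j=\gamma(a_j)-\E\,\gamma(a_j)$ and
$T_p(k)=(\sum_{j\ge k}\|\xi_j\|_p^p)^{1/p}$. The hypotheses below are those of
\cite[Theorem~1]{DRR}.

\begin{theo}\label{theo:trawl}
Assume \ref{A1} and $T_2(k)=O(k^{-s_0})$ for some $s_0\in(0,1)$. Assume also that
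either {\rm(i)} $T_4(0)<\infty$ and $T_4(k)=O(k^{-s_0})$, or {\rm(ii)}
$T_6(0)<\infty$. Then the process \eqref{eq:trawl} is in $L^4$ and satisfies
\ref{A3} with this $s_0$.
\end{theo}

\subsection{Parametric Whittle estimation}

The parameter sets are as in \cite{DRR}.
\begin{enumerate}[resume*=hyp]
\item\label{A4} The set $K\subset[0,1/2]\times\cont$ is compact, and $g_\theta>0$
on $\R$ for each $\theta\in K$. The sets $K_n\subset K$ contain points
$\theta_n^*=(d^*,h_n^*)$ with $h_n^*\to h^*$ in $\cont$.
\end{enumerate}
In particular $\theta^*\in K$. We consider any $\hat\theta_n=(\hat d_n,\hat h_n)\in K_n$
such that
\begin{equation}\label{eq:min}
\Lambda_n(\hat\theta_n)\le\inf_{K_n}\Lambda_n+o(1)\quad\text{a.s.},
\end{equation}
and we set $\hat c_n=c_n(\hat\theta_n)$. Let $K_\infty\subset K$ be the set of all
limit points of sequences $(\theta_n)$ with $\theta_n\in K_n$. The identifiability
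condition is:
\begin{enumerate}[label=(I)]
\item\label{I} The only $\theta\in K_\infty$ for which $g_\theta$ is proportional
to $f$ is $\theta^*$.
\end{enumerate}

\begin{theo}\label{theo:cons}
Assume \ref{A2}, \eqref{eq:model} and \ref{A4}, and let $\hat\theta_n\in K_n$
satisfy \eqref{eq:min}. Then $\hat d_n\to d^*$ a.s. If $d^*>0$, or more generally
if \ref{I} holds, then also $\hat c_n\to c^*$ and $\sup|\hat h_n-h^*|\to0$ a.s.
\end{theo}

The second assertion cannot be extended.

\begin{prop}\label{prop:sharp}
Assume \ref{A2}, \eqref{eq:model} and \ref{A4}. If \ref{I} fails, then some
non-random sequence $\hat\theta_n\in K_n$ satisfies \eqref{eq:min} although
$\hat h_n$ does not converge to $h^*$.
\end{prop}

The method applies directly to ARFIMA models, and gives
\cite[Corollary~3]{DRR} without a change of parameters. Fix $p,q\ge1$. Let
$\mathcal P$ be the set of pairs $(P,Q)$ of coprime real polynomials, of degrees
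at most $p$ and $q$, with $P(0)=Q(0)=1$ and no zero in the closed unit disk.

\begin{cor}\label{cor:arfima}
Let $K$ be a compact subset of $[0,1/2)\times\mathcal P$. For
$\theta=(d,P,Q)\in K$, redefine
$g_\theta(\lambda)=f_d(\lambda)|(Q/P)(\rme^{-\rmi\lambda})|^2$. Assume \ref{A2}
and $f=\sigma_*^2g_{\theta^*}$ with $\sigma_*>0$ and $\theta^*\in K$. If
$\hat\theta_n\in K$ and $\ln c_n(\hat\theta_n)\le\inf_K\ln c_n+o(1)$ a.s., then
$\hat\theta_n\to\theta^*$ and $c_n(\hat\theta_n)\to\sigma_*^2$ a.s.
\end{cor}

\section{Examples}\label{sec:examples}

\subsection{Identifiable models}

The long range dependent trawl processes of \cite[Section~3]{DRR}, with L\'evy,
mixed Poisson or binomial seeds, have $d^*>0$, so \ref{I} is no restriction for
them. When $d^*=0$, Condition~\ref{I} follows from a normalization such as
$h(0)=0$ for all $(0,h)\in K$. Indeed, proportionality forces $d=0$ (Step~4
below), and evaluation at $\lambda=0$ then shows that $g_\theta=g_{\theta^*}$.

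\subsection{A counterexample without memory}

Take $\gamma(u)=u\epsilon$ with $\epsilon$ standard normal, $a_0=1$, and $a_j=0$
for $j\ge1$. Then $X$ is i.i.d.\ and \eqref{eq:model} holds with
$(c^*,d^*,h^*)=(1,0,0)$. The sets $K_n=K=\{(0,0),(0,f_0)\}$ satisfy \ref{A4}, and
$\Lambda_n=\ln\int I_n\dL$ at both points. Thus $\hat\theta_n=(0,f_0)$ is an exact
minimizer, yet $\hat h_n\equiv1/(2\pi)$ and $\hat c_n\to1/2$. Alternating between
the two points gives minimizers with no limit at all. The proof in \cite{DRR}
misses this case when it applies the strict Jensen inequality to densities that
are distinct, whereas they must be non-proportional.

\section{Proofs}\label{sec:proofs}

\subsection{On trawl processes}

We use joint cumulants, see \cite[Section~2.3]{Bri}. They are additive over
independent vectors, and the expectation of a product is the sum, over the
partitions of the factors, of the products of the cumulants of the blocks.
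Formula \eqref{eq:cum} below appears for L\'evy seeds in
\cite[Section~3.2]{DRR}; we apply it to arbitrary seeds.

\begin{proof}[Proof of Theorem~\ref{theo:trawl}]
In both cases $T_4(0)<\infty$, since $x^4\le x^2+x^6$. Independent centered
variables satisfy $\E(\sum Y_j)^4\le\sum\E Y_j^4+3(\sum\E Y_j^2)^2$, so
\eqref{eq:trawl} converges in $L^4$. Cumulants of order at most four are
continuous on $L^4$. Additivity over the independent seeds therefore gives, for
$2\le m\le4$ and $t_1\le\dots\le t_m$,
\begin{equation}\label{eq:cum}
\cum(X_{t_1},\dots,X_{t_m})=\sum_{j\ge0}\cum(\xi_j,\xi_{j+t_2-t_1},\dots,\xi_{j+t_m-t_1})\;.
\end{equation}
Let $(p_1,\dots,p_m)$ be $(2,2)$ if $m=2$ and $(4,4,2)$ if $m=3$. If $m=4$, take
$(4,4,4,4)$ in case (i) and $(6,6,6,2)$ in case (ii). For centered variables,
$\cum(Y_1,\dots,Y_m)$ equals $\E\prod Y_i$, minus three products of covariances
when $m=4$. As $p_i\ge2$ and $\sum1/p_i=1$, its modulus is at most
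$4\prod\|Y_i\|_{p_i}$. H\"older's inequality for the series \eqref{eq:cum} now
yields
\begin{equation}\label{eq:cumbound}
|\cum(X_{t_1},\dots,X_{t_m})|\le4\,T_{p_m}(t_m-t_1)\prod_{i<m}T_{p_i}(0)
\le C'(1+t_m-t_1)^{-s_0}\;.
\end{equation}
Expand a covariance in \ref{A3} into cumulants. The only partitions that remain
are those with a block meeting both $\{1,\dots,\ell\}$ and $\{\ell+1,\dots,m\}$.
By \eqref{eq:cumbound}, the cumulant of that block is at most
$C'(1+t_{\ell+1}-t_\ell)^{-s_0}$ in modulus, and those of the other blocks are
bounded.
\end{proof}

\subsection{Consistency of parametric Whittle estimation}\label{sec:proof-cons}

\begin{proof}[Proof of Theorem~\ref{theo:cons}]
\textbf{Step 1: the periodogram.} For each $k\ge0$, the ergodic theorem applied
to $(X_j)$ and $(X_jX_{j+k})$ gives
$$
2\pi\int I_n(\lambda)\rme^{\rmi k\lambda}\dL
=\frac1n\sum_{j=1}^{n-k}(X_j-\bar X_n)(X_{j+k}-\bar X_n)\to\cov(X_0,X_k)\quad\text{a.s.}
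$$
Fix an outcome for which all these limits and \eqref{eq:min} hold. Since
$I_n\ge0$, its integral is bounded, and trigonometric polynomials are dense in
$\cont$, we get
\begin{equation}\label{eq:weak}
\int I_n\varphi\dL\to\int f\varphi\dL\qquad\text{for all }\varphi\in\cont\;.
\end{equation}

\textbf{Step 2: two bounds.} There are constants $A,B>0$ such that
\begin{equation}\label{eq:bounds}
A\le g_\theta(\lambda)\le B/|\lambda|\;,\qquad\theta\in K\;,\ |\lambda|\le\pi\;.
\end{equation}
The upper bound holds because $|1-\rme^{-\rmi\lambda}|\ge|\lambda|/\pi$ gives
$f_d(\lambda)\le1/(2|\lambda|)$, and $h$ is uniformly bounded on $K$. For the
lower bound, the map $(d,\lambda)\mapsto f_d(\lambda)\in(0,\infty]$ is continuous
on $[0,1/2]\times[-\pi,\pi]$ except at $(0,0)$. There it is lower semicontinuous,
since $f_d(\lambda)\ge f_0(0)$ for $|\lambda|\le1$. So the positive function
$g_\theta(\lambda)$ is lower semicontinuous on the compact set
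$K\times[-\pi,\pi]$, and attains its minimum.

\textbf{Step 3: the limit of the contrast.} Put
$c(\theta)=\int(f/g_\theta)\dL\in(0,\infty)$ and
$\Lambda(\theta)=\int\ln(c(\theta)g_\theta)\dL$. We claim that, along any
subsequence,
\begin{equation}\label{eq:limit}
\theta_n\to\theta\text{ in }K\quad\Longrightarrow\quad
c_n(\theta_n)\to c(\theta)\ \text{ and }\ \Lambda_n(\theta_n)\to\Lambda(\theta)\;.
\end{equation}
The functions $w_n=1/g_{\theta_n}$ and $w=1/g_\theta$ belong to $\cont$ and take
values in $[0,1/A]$. For $0<\delta<1$, we have $w_n\to w$ uniformly on
$\delta\le|\lambda|\le\pi$. The function
$\chi_\delta(\lambda)=\max(2-|\lambda|/\delta,0)$ on $[-\pi,\pi]$ defines an
element of $\cont$ and is at least $1$ for $|\lambda|\le\delta$. Hence
$|w_n-w|\le o(1)+\chi_\delta/A$ uniformly in $\lambda$, and \eqref{eq:weak} gives
$$
\limsup_n\int I_n|w_n-w|\dL\le\frac1A\int f\chi_\delta\dL\;.
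$$
The right side tends to $0$ with $\delta$, as $f$ is integrable. Taking
$\varphi=w$ in \eqref{eq:weak}, we obtain $c_n(\theta_n)\to c(\theta)$. Finally,
$\int\ln g_{\theta_n}\dL\to\int\ln g_\theta\dL$ by \eqref{eq:bounds} and dominated
convergence. This proves \eqref{eq:limit}.

\textbf{Step 4: the limit points.} Note that $c(\theta^*)=c^*$. For $\theta\in K$,
the function $u=f/(c(\theta)g_\theta)$ has integral $1$, so
\begin{equation}\label{eq:jensen}
\Lambda(\theta)-\Lambda(\theta^*)=-\int\ln u\dL=\int(u-1-\ln u)\dL\ge0\;,
\end{equation}
with equality if and only if $u=1$ on $0<|\lambda|\le\pi$, where $u$ is
continuous.

Let $\theta=(d,h)\in K_\infty$ be a limit point of $(\hat\theta_n)$. By
\eqref{eq:min}, $\Lambda_n(\hat\theta_n)\le\Lambda_n(\theta_n^*)+o(1)$, and
\eqref{eq:limit} turns this into $\Lambda(\theta)\le\Lambda(\theta^*)$. By
\eqref{eq:jensen}, $g_\theta$ is proportional to $f$.

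Now any relation $c\,g_\theta=c^*g_{\theta^*}$ with $c>0$ implies that
$cf_d-c^*f_{d^*}=c^*h^*-ch$ is bounded. As
$2\pi f_d(\lambda)\sim|\lambda|^{-2d}$ at the origin, this forces $d=d^*$. If
$d^*>0$, it also forces $c=c^*$ and hence $h=h^*$, so \ref{I} holds. Since $K$ is
compact, we conclude that $\hat d_n\to d^*$ always, and that
$\hat\theta_n\to\theta^*$ under \ref{I}. In the latter case \eqref{eq:limit} gives
$\hat c_n\to c(\theta^*)=c^*$.
\end{proof}

\subsection{Necessity of the identifiability condition}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $\theta=(d,h)\in K_\infty\setminus\{\theta^*\}$ with $g_\theta$ proportional to
$f$. By Step~4, $\Lambda(\theta)=\Lambda(\theta^*)$ and $d=d^*$, so $h\ne h^*$.
Choose $\hat\theta_n\in K_n$ tending to $\theta$ along an infinite set of indices,
and set $\hat\theta_n=\theta_n^*$ for the other indices. On the event of
probability one where \eqref{eq:weak} holds, \eqref{eq:limit} gives
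$\Lambda_n(\hat\theta_n)\to\Lambda(\theta^*)$. On that event we also have
$\liminf_n\inf_K\Lambda_n\ge\Lambda(\theta^*)$: otherwise compactness and
\eqref{eq:limit} would produce $\theta'\in K$ with
$\Lambda(\theta')<\Lambda(\theta^*)$, contrary to \eqref{eq:jensen}. Thus
\eqref{eq:min} holds, while $h$ is a limit point of $(\hat h_n)$.
\end{proof}

\subsection{The ARFIMA case}

\begin{proof}[Proof of Corollary~\ref{cor:arfima}]
The factor $|(Q/P)(\rme^{-\rmi\lambda})|^2$ is continuous and positive on
$K\times[-\pi,\pi]$, and $f_d\ge1/(4\pi)$. So \eqref{eq:bounds} holds, and the
proofs of \eqref{eq:limit} and \eqref{eq:jensen} apply unchanged. Since
$\int\ln|1-z\rme^{-\rmi\lambda}|\dL=0$ for $|z|\le1$, we have
$\Lambda_n=\ln c_n-\ln(2\pi)$, so \eqref{eq:min} holds with $K_n=K$. As in Step~4,
at any limit point $(d,P,Q)$ the function $g_\theta$ is proportional to $f$, and
the behavior at the origin gives $d=d^*$. Then $QP^*/(PQ^*)$ has constant modulus
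on the unit circle, and no zero or pole in the closed disk. By the maximum
principle it is constant, and its value at $0$ is $1$. Coprimality gives
$(P,Q)=(P^*,Q^*)$. Hence $\hat\theta_n\to\theta^*$, and
$c_n(\hat\theta_n)\to\sigma_*^2$ by \eqref{eq:limit}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The consistency theorem of \cite{DRR} follows from the weak convergence
\eqref{eq:weak} and the bounds \eqref{eq:bounds}. The additive form of the model
matters only for checking these bounds and for identifiability, where the case
$d^*=0$ requires Condition~\ref{I}. The argument gives no rate of convergence.
Nor does it cover negative memory, for which $1/f_d$ is unbounded.

\end{document}
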